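# On Genuine Multiparticle Entanglement of Decaying Atoms via Resonant Interaction with Nonclassical Light

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ensemble of $N$ two-level atoms that share one field mode and decay independently is analyzed without expansion in the collective coupling. It is proved that Gaussian squeezed light of any fixed strength and purity leaves every group of two or more atoms, including the whole ensemble, genuinely multiparticle entangled. It suffices that the excitation be transferred to the atoms and that one parameter be small, which is achieved by weak coupling or by large $N$. For general nonclassical light, the entanglement depth is shown to be at least $N-C$, with $C$ independent of $N$. For a continuously pumped mode, an explicit range of pump rates is found in which all groups are genuinely entangled in the stationary state.

## I. Introduction

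Nonclassical light is a natural tool for entangling many atoms at once. Mapping of squeezed light onto an ensemble was proposed in [1] and demonstrated in [2]. A single photon was used in [3] to herald entanglement of about three thousand atoms, and in [4] to certify an entanglement depth of $1.6\times10^7$ in a crystal with $4\times10^{10}$ active atoms. Since atoms decay, it is important to know how many of them remain entangled with one another.

Gorbachev and Trubilko [5] considered an ensemble with radiative decay in second-order perturbation theory. They found that weak squeezed light entangles every pair of atoms. This does not establish genuine multiparticle entanglement, since a mixture of states with only one entangled pair each can have the same property.

Later work provided stronger tools. Criteria for entanglement depth were derived from spin moments [6,7] and from one- and two-excitation probabilities [4]. A state supported on the symmetric subspace is either fully separable or genuinely entangled, and genuine entanglement survives perturbations of a state-dependent size [8,9]. Nonclassicality of a mode was related to entanglement of symmetric states in [10,11]. Spin squeezing with single-atom decay was studied in [12]. Most recently, Gaussian states of bosonic modes that are inseparable across every cut were proved to be genuinely entangled [13] (see also [14]).

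These results do not settle the case of decaying atoms. Their state is not Gaussian, and independent decay takes it out of the symmetric subspace. The bosonic approximation is also insufficient. When $N$ atoms share a few excitations, resetting one atom to its ground state destroys genuine entanglement at a fidelity cost of order $1/N$, which is the order neglected in that approximation.

Three questions are addressed here. Is the whole ensemble, and each part of it, genuinely entangled by squeezed light? What remains true for other photon statistics? Can such entanglement be stationary? The answers are Properties 1–3 below. To our knowledge, they have not been obtained before. The key step is to compute the nonsymmetric part of the state to leading order and to show that it is incompatible with a biseparable decomposition.

Section II defines the model. Section III gives two inequalities for biseparable states, and Sec. IV gives solutions with error bounds uniform in $N$. These are combined in Sec. V. The stationary regime is treated in Sec. VI.

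## II. Basic equations

Let $\sigma_j=|0\rangle_j\langle1|$, $n_j=\sigma_j^\dagger\sigma_j$ and $S=\sum_j\sigma_j$. For a set $x$ of atoms, put $\sigma_x=\prod_{j\in x}\sigma_j$. We use the single-mode model of [5] with purely radiative decay, and also allow mode loss:

$$\dot\rho=\mathcal L\rho=[\vartheta,\rho]+\gamma\sum_j\mathcal D[\sigma_j]\rho+\kappa\mathcal D[a]\rho,\qquad \vartheta=g(aS^\dagger-a^\dagger S).\tag{1}$$

Here $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$ and $g>0$. The atoms start in the ground state. The light has finite moments $\mu_{jk}=\langle a^{\dagger j}a^k\rangle_f$ of all orders, where $f$ labels its initial state. The density matrix is permutation invariant at all times. The adjoint generator gives

$$\mathcal L^\dagger a=-\tfrac\kappa2a-gS,\qquad \mathcal L^\dagger\sigma_j=-\tfrac\gamma2\sigma_j+ga(1-2n_j).\tag{2}$$

It obeys the Leibniz rule on normally ordered products, because all lowering operators commute with the jump operators.

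The linear response is described by

$$\dot\alpha=-\tfrac\kappa2\alpha-Ng\varepsilon,\qquad\dot\varepsilon=-\tfrac\gamma2\varepsilon+g\alpha,\qquad\alpha(0)=1,\quad\varepsilon(0)=0.$$

For an observation time $t>0$, define

$$\tau=\min\{t,2/\gamma\},\qquad\eta=\min\{g\tau,N^{-1/2}\},\qquad\zeta=gt\eta .$$

Since $\alpha^2+N\varepsilon^2\le1$, we have $|\varepsilon|\le\eta$ on $[0,t]$. Note also that $\eta^2\le\zeta$ and $N\eta^2\le1$. Our conditions are

$$|\varepsilon(t)|\ge\delta\eta,\qquad\zeta\le\zeta_0,\tag{3}$$

where $\delta>0$ is arbitrary but fixed. The first condition excludes times at which almost all the excitation has left the atoms.

Two examples with $\kappa=0$ show the scope of (3).

* If $Ng^2t\tau\le1/2$, then $\alpha\ge1/2$, so one can take $\delta=0.3$, and $\zeta\le g^2t\tau$. This includes the weak-coupling regime of [5], with arbitrarily large $\gamma t$.
* If $\Omega^2=Ng^2-\gamma^2/16>0$, one can take $\delta=e^{-\gamma t/4}|\sin\Omega t|$, and $\zeta\le gt/\sqrt N$. Thus large ensembles are covered at any coupling, including complete Rabi oscillations.

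## III. Biseparable states

A state of $M$ atoms is *biseparable* if it is a mixture of vectors $\psi_A\otimes\psi_B$, where the cut $A|B$ may differ from term to term. Otherwise it is *genuinely entangled*. Its *depth* is the least $k$ for which it is a mixture of products of blocks with at most $k$ atoms.

Let $|x\rangle$ be the basis vector in which the set $x$ is excited. For real $\theta\neq0$, introduce the matrix of moments

$$\langle x|\Gamma|y\rangle=\theta^{-|x|-|y|}\langle\sigma_y^\dagger\sigma_x\rangle .\tag{4}$$

It is obtained from the atomic state by applying to each atom the completely positive map $\rho\mapsto\rho+\sigma\rho\sigma^\dagger$ and then the filter $\mathrm{diag}(1,1/\theta)$. Hence a biseparable state gives $\Gamma=\sum_\psi|\psi\rangle\langle\psi|$, with unnormalized vectors $\psi$ that factorize across the same cuts.

We derive two consequences. They follow the general methods of matrix-element inequalities [15] and two-copy permutations [16]. We write $D_{ij}=\sigma_i-\sigma_j$ and $D=D_{12}$.

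First, take $\theta=1$ and $\psi_x=\langle x|\psi\rangle$. If atoms 1 and 2 are on opposite sides of the cut, then $\psi_\emptyset\psi_{12}=\psi_1\psi_2$. Otherwise, for any $j$ on the other side,

$$\psi_\emptyset\psi_{12}-\psi_1\psi_2=\psi_\emptyset(\psi_{12}-\psi_{1j})-\psi_1(\psi_2-\psi_j).$$

Bound each difference by the square root of the sum of its squared moduli over all $j\ge3$. Then sum over $\psi$ using the Cauchy–Schwarz inequality. For a permutation-invariant biseparable state, this gives

$$|\langle\sigma_1\sigma_2\rangle|-\langle n_1\rangle\le\sqrt{M-2}\,\Big[\langle n_3D^\dagger D\rangle^{1/2}+\langle n_1\rangle^{1/2}\langle D^\dagger D\rangle^{1/2}\Big].\tag{5}$$

For $M=2$ the right-hand side is zero.

Strong light requires higher moments. Let $b=M^{-1/2}\sum_{j\le M}\sigma_j$. For a polynomial $X(z)=\sum_k X_kz^k$, put

$$\ell(X)=\langle\emptyset|X(b)|\psi\rangle,\qquad q(X)^2=\sum_{i<j}|\langle\emptyset|X(b)D_{ij}|\psi\rangle|^2,\qquad|X|^2=\sum_k k!\,|X_k|^2.$$

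For polynomials $X,Y$ of degree at most $d$, we estimate

$$\Delta(X,Y)=\ell(Y)\ell(zX)-\ell(X)\ell(zY).$$

Let $|A|\le|B|$, and define $b_A=\frac{\sqrt M}{|A|}\sum_{i\in A}\sigma_i$, with $b_B$ defined in the same way. Then

$$w=b_A-b_B=\frac{\sqrt M}{|A||B|}\sum_{i\in A,\,j\in B}D_{ij},\qquad b=b_A-\frac{|B|}Mw.$$

Substitute the last expression for the extra factor $b$ in $\ell(zX)$ and $\ell(zY)$. Since $|\langle\emptyset|X(b)w|\psi\rangle|^2\le Mq(X)^2/(|A||B|)$, the terms containing $w$ contribute at most

$$|A|^{-1/2}\big[\,|\ell(Y)|\,q(X)+|\ell(X)|\,q(Y)\,\big].$$

The terms containing $b_A$ can be written with two copies of the system:

$$\big\langle v\big|\,\psi\otimes b_A\psi-b_A\psi\otimes\psi\big\rangle=\big\langle v\big|(1-F)\big|\psi\otimes w\psi\big\rangle .$$

Here $\langle v|=\langle\emptyset|Y(b)\otimes\langle\emptyset|X(b)$, and $F$ exchanges the two copies of $A$. The equality uses the product form of $\psi$: the vector $\psi\otimes b_B\psi$ is invariant under $F$.

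We have $\|v\|\le|X||Y|$. Each factor of $v$ is symmetric and has at most $d$ excitations. Therefore the relative weight of its components with an excitation in either copy of $A$ is at most $2d|A|/M$. The other components are fixed by $F$, so

$$\|(1-F)v\|\le2\sqrt{2d|A|/M}\;|X||Y|.$$

Let $\Pi$ project onto states with at most $2d$ excitations. The vector $(1-F)v$ lies in the range of $\Pi\otimes\Pi$, and

$$\|\Pi w\psi\|^2\le\frac2{|A|}\sum_{i<j}\|\Pi D_{ij}\psi\|^2 .$$

The size of $A$ cancels in the product of these bounds.

Now suppose that both sides of every cut in the decomposition contain at least $p$ atoms. Summation over $\psi$ gives

$$\sum_\psi|\Delta(X,Y)|\le\frac{T(Y)Q(X)+T(X)Q(Y)}{\sqrt p}+4\sqrt d\,|X||Y|\,R,\tag{6}$$

where

$$T(X)^2=\sum_\psi|\ell(X)|^2,\qquad Q(X)^2=\sum_\psi q(X)^2,\qquad R^2=\frac{\operatorname{tr}\Pi\Gamma}M\sum_{i<j}\operatorname{tr}\big(\Pi D_{ij}\Gamma D_{ij}^\dagger\big).$$

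The quantities $T$, $Q$ and $R$ depend only on $\Gamma$, not on its decomposition.

## IV. Solutions beyond perturbation theory

In this section and the next, $\zeta\le1$. Constants in $O(\cdot)$ may depend on the light, on $\delta$, and on the moments or polynomials considered. They do not depend on $N,M,g,\gamma,\kappa$ or $t$.

The excitation number $\mathcal N=a^\dagger a+\sum_j n_j$ never increases. We may therefore work with a photon cutoff and remove it in the final estimates.

We consider a positive permutation-invariant operator $\omega(s)$, $0\le s\le t$, evolving by (1) with $N'=N$ or $N'=N-2$ atoms. First we bound

$$\Xi_{l,k}(s)^2=\operatorname{tr}\big[\omega(s)\,n_1\cdots n_l\,(\mathcal N+1)^k\big].$$

If $\Xi_{l,k}=O(\eta^l)$ for all $l,k$ initially, this remains true up to time $t$. Indeed, $\Xi_{0,k}$ does not increase, and there are two cases.

* If $\eta=N^{-1/2}$, permutation invariance gives $\Xi_{l,k}^2\le\Xi_{0,k+l}^2/[N'(N'-1)\cdots(N'-l+1)]=O(N^{-l})$.
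* If $\eta=g\tau$, we use $[\vartheta,\mathcal N]=0$ and the Cauchy–Schwarz inequality to get $\dot\Xi_{l,k}\le-\frac{l\gamma}2\Xi_{l,k}+lg\,\Xi_{l-1,k+1}$. Hence $\Xi_{l,k}(s)\le\Xi_{l,k}(0)+l\eta\sup\Xi_{l-1,k+1}$, and induction on $l$ applies.

Put $c_0=a$ and $c_j=\sigma_j/\eta$. For a string $I$ of indices, let $c_I$ be the corresponding product. Call $I$ *proper* if no atom occurs in it twice; otherwise $c_I=0$. All the moments $G_{IJ}=\operatorname{tr}(\omega c_J^\dagger c_I)$ are then $O(1)$.

The linear part of (2) is a matrix $\Lambda$ with nonzero entries

$$\Lambda_{00}=-\kappa/2,\qquad\Lambda_{0j}=-g\eta,\qquad\Lambda_{j0}=g/\eta,\qquad\Lambda_{jj}=-\gamma/2.$$

Write $\dot G=\hat\Lambda G+E$, where $\hat\Lambda$ is the sum of the actions of $\Lambda$ on the individual indices.

For proper $I$ and $J$, the remainder $E_{IJ}$ consists of the terms $-(2g/\eta)\operatorname{tr}(\omega c_J^\dagger n_jac_{I\setminus j})$ with $j\in I$, and the analogous terms for $J$. Such a term vanishes if $j\in J$, since $\sigma_j^\dagger n_j=0$. Otherwise it equals $-2g\eta$ times another moment $G$. Thus $E_{IJ}=O(g\eta)$.

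If $I$ or $J$ is improper, then $G_{IJ}=0$. Only the replacement of a repeated atom by the index $0$ contributes to $(\hat\Lambda G)_{IJ}$, so $E_{IJ}=O(g/\eta)$.

The propagator $U(s)=e^{\Lambda s}$ has entries

$$U_{00}=\alpha,\qquad U_{j0}=\varepsilon/\eta,\qquad U_{0j}=-\eta\varepsilon,\qquad U_{jk}=e^{-\gamma s/2}\delta_{jk}+\varphi .$$

Here $\alpha$ and $\varepsilon$ refer to $N'$ atoms, and $\dot\varphi=-\gamma\varphi/2-g\varepsilon$ with $\varphi(0)=0$. This equation gives $|\varphi|\le(g\tau)^2$. The atomic block of $U$ is a contraction, so also $|\varphi|\le2/N'$. Consequently $U_{ij}=O(\eta^2)$ for $j\ge1$, $j\ne i$, and all absolute row sums are $O(1)$.

It follows that $\sum_{j\ge1}|U_{ij}U_{i'j}|=O(\eta^2)$ unless $i$ and $i'$ label the same atom. In a proper row of a tensor power of $U$, the improper columns therefore have total weight $O(\eta^2)$. Duhamel's formula now gives, for proper strings,

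$$G_{IJ}(s)=\big[U(s)^{\otimes(|I|+|J|)}G(0)\big]_{IJ}+O(\zeta).\tag{7}$$

For the actual state, only the field moments are nonzero initially. With $u_0=\alpha$, $u_j=\varepsilon/\eta$ and $u_I=\prod_{i\in I}u_i$, we obtain

$$G_{IJ}(s)=u_I(s)u_J(s)\,\mu_{|J|,|I|}+O(\zeta).\tag{8}$$

Next we find the nonsymmetric part. Let $P$ project onto the singlet $\Psi^-$ of atoms 1 and 2, so that $D^\dagger D=2P+2n_1n_2$. The singlet is annihilated by $\sigma_1+\sigma_2$ and by its adjoint. Hence $\omega_-=\langle\Psi^-|\rho|\Psi^-\rangle$ and $\omega_{11}=\langle11|\rho|11\rangle$ obey the exact equation

$$\dot\omega_-=(\mathcal L'-\gamma)\,\omega_-+\gamma\,\omega_{11},\tag{9}$$

where $\mathcal L'$ is the generator for the mode and the remaining $N-2$ atoms. Thus

$$\omega_-(t)=\gamma\int_0^t e^{(\mathcal L'-\gamma)(t-s)}\omega_{11}(s)\,ds .$$

The operator $\eta^{-4}\omega_{11}(s)$ satisfies the required bounds on $\Xi_{l,k}$. By (8), its proper moments are $u_1^4u_Iu_J\mu_{|J|+2,|I|+2}+O(\zeta)$, evaluated at time $s$. Using this expression for improper strings as well changes (7) by only $O(\eta^2)$.

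After atoms 1 and 2 are omitted, the vector $u$ solves the linear equation for $N-2$ atoms up to a term $O(g\eta)$. Its propagation from $s$ to $t$ therefore gives $u(t)+O(\zeta)$, and we can apply (7) under the integral.

Writing $\varepsilon=\varepsilon(t)$ and using (3), we arrive at

$$\varepsilon^{-|x|-|y|}\langle\sigma_y^\dagger\sigma_x\rangle=\mu_{|y|,|x|}+O(\zeta),\tag{10}$$

$$\varepsilon^{-|x|-|y|}\langle\sigma_y^\dagger D^\dagger D\sigma_x\rangle=\eta^4\big[\beta\,\mu_{|y|+2,|x|+2}+O(\zeta)\big].\tag{11}$$

In (11), the sets $x$ and $y$ do not contain atoms 1 and 2, and

$$\beta=2u_1(t)^4+2\gamma\int_0^te^{-\gamma(t-s)}u_1(s)^4\,ds\le4 .$$

Equation (10) extends the second-order solution of [5] to moments of all orders and to arbitrary collective coupling. Equation (11) shows that, whatever the history of decay, the departure from symmetry is governed by the light with two photons subtracted.

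## V. Genuinely entangled atomic states

Take a group of $M$ atoms and set $\theta=\sqrt M\varepsilon$ in (4). Define $\|X\|^2=\langle X(a)^\dagger X(a)\rangle_f$ and $\epsilon=\zeta+1/M$. Expanding powers of $b$ in products $\sigma_x$ and using (10), we find

$$\sum_\psi\overline{\ell(z^j)}\,\ell(z^k)=\mu_{jk}+O(\epsilon),\qquad T(X)^2=\|X\|^2+O(\epsilon).\tag{12}$$

Since $D(\sigma_1+\sigma_2)=0$, atoms 1 and 2 drop out of $X(b)$ in the product $X(b)D$. Equation (11) then gives

$$Q(X)^2=\frac{(M-1)\eta^4}{2\varepsilon^2}\big[\beta\|z^2X\|^2+O(\epsilon)\big]\le\frac{M\eta^2}{\delta^2}\big[2\|z^2X\|^2+O(\epsilon)\big].\tag{13}$$

To estimate $R$, note that $\operatorname{tr}\Pi\Gamma=O(1)$ and

$$\operatorname{tr}(\Pi D\Gamma D^\dagger)=\sum_{|x|\le2d}(M\varepsilon^2)^{-|x|-1}\langle\sigma_x^\dagger D^\dagger D\sigma_x\rangle .$$

Sets containing neither atom 1 nor atom 2 contribute $O(\eta^2/M)=O(M^{-2})$ by (11). Sets containing exactly one of them contribute $O(M^{-2})$ by (10). The remaining terms vanish. Hence $R=O(M^{-1/2})$.

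Put $X=\chi$, $Y=z\chi$ and $p=1$ in (6). The left-hand side is at least $T(z\chi)^2-T(\chi)T(z^2\chi)$. With $\nu_k=\|z^k\chi\|$ and $M\eta^2\le1$, biseparability therefore implies

$$\nu_1^2\le\nu_0\nu_2+\frac{\sqrt2}\delta(\nu_1\nu_2+\nu_0\nu_3)+O(\sqrt\epsilon)\tag{14}$$

for every fixed polynomial $\chi$.

Consider Gaussian light with

$$a_0=\langle a\rangle_f,\qquad n=\mu_{11}-|a_0|^2,\qquad m=\mu_{02}-a_0^2 .$$

It has a quadrature squeezed below the vacuum level exactly when $|m|>n$, and then $n>0$. Define polynomials $H_k$ by

$$e^{s(z-a_0)-ms^2/2}=\sum_k\frac{(s\sqrt n)^k}{\sqrt{k!}}H_k(z).$$

In the inner product associated with $\|\cdot\|$, the product of two such generating functions is $e^{n\bar s's}$. Thus the $H_k$ are orthonormal. Differentiation in $s$ shows that multiplication by $z$ acts on them as

$$Z=a_0+\frac m{\sqrt n}\,h+\sqrt n\,h^\dagger,\qquad hH_k=\sqrt k\,H_{k-1}.$$

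For squeezed light, $[Z,Z^\dagger]=(|m|^2-n^2)/n\equiv\nu^2>0$. Hence $Z=\nu VhV^\dagger$, where $V$ is a product of a displacement, a squeezing operator and a phase shift. The unit vector $\chi_\infty=VH_1$ satisfies

$$\|Z\chi_\infty\|=\nu,\qquad Z^2\chi_\infty=0 .$$

This vector has finite moments of $h^\dagger h$ of every order. Its truncations in the basis $H_k$ are therefore polynomials for which

$$(\nu_0,\nu_1,\nu_2,\nu_3)\to(1,\nu,0,0).$$

Fix a truncation for which $\nu_1^2$ exceeds the sum of the explicit terms on the right of (14). Then (14) is violated for all $M\ge M_0$ and all sufficiently small $\zeta$.

It remains to treat the finitely many sizes $2\le M<M_0$. By (10), $\Gamma=\Gamma_0+O(\zeta)$, where

$$\langle x|\Gamma_0|y\rangle=M^{-(|x|+|y|)/2}\mu_{|y|,|x|}.$$

The matrix $\Gamma_0$ is supported on the symmetric subspace. A symmetric vector that factorizes across a cut has the form $(u|0\rangle+v|1\rangle)^{\otimes M}$ [8,9].

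If $\Gamma_0$ were biseparable, it would be a sum of projectors onto such vectors. The $\mu_{jk}$ with $j+k\le2$ would then be the moments of a probability distribution with weights $|u|^{2M}$ at the points $\sqrt M\,v/u$. (Terms with $u=0$ affect only $\mu_{MM}$.) This would give $|m|\le n$, a contradiction. The biseparable cone is closed, so $\Gamma$ is also outside it for small $\zeta$. We have proved the following.

**Property 1.** *Fix $\delta>0$ and any Gaussian state of light with a squeezed quadrature, pure or mixed, with any displacement. There is a $\zeta_0>0$, depending only on this state and on $\delta$, such that (3) implies genuine $M$-particle entanglement of every group of $M$ atoms, $2\le M\le N$.*

The weak-field condition of [5], $N\varepsilon^2\mu_{11}\ll1$, is not required. In a sufficiently large ensemble, the atoms may absorb many photons and lose most of them by spontaneous emission.

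Now let the photon statistics be general. Call the light *nonclassical* if the $\mu_{jk}$ are not the moments of a probability distribution on the complex plane. For photon distributions with an exponentially bounded tail, the moments determine the characteristic function, so this is the usual absence of a positive Glauber–Sudarshan function.

By Haviland's theorem [17], a linear functional on real polynomials in the plane is given by a positive measure if and only if it is nonnegative on all nonnegative polynomials. Its use for nonclassicality is due to [18]; see also [11]. It provides a polynomial

$$\sum_{j,k\le d}P_{jk}\bar z^jz^k\ge0\qquad\text{with}\qquad\sum P_{jk}\mu_{jk}<0.$$

Add a small positive multiple of the identity to the Hermitian matrix $(P_{jk})$, keeping the last inequality.

Suppose that all minors $\ell_j\ell_{k+1}-\ell_k\ell_{j+1}$, $0\le j,k<d$, of a nonzero vector $(\ell_0,\dots,\ell_d)$ vanish. Then the vector is proportional to $(1,z,\dots,z^d)$ or to the limiting vector $(0,\dots,0,1)$. On such vectors our Hermitian form is strictly positive. Compactness of the unit sphere and homogeneity give a constant $K$ such that, for all vectors,

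$$\sum_{j,k\le d}P_{jk}\bar\ell_j\ell_k+K\sum_{j,k<d}|\ell_j\ell_{k+1}-\ell_k\ell_{j+1}|\ge0 .$$

Set $\ell_k=\ell(z^k)$ and sum over $\psi$. Equations (6), (12) and (13) yield

$$0<-\sum P_{jk}\mu_{jk}\le O\Big(\sqrt{M\eta^2/p}\Big)+O(\sqrt\epsilon).$$

For $M\ge M_0$ and small $\zeta$, this forces $p\le CM\eta^2$ with a constant $C$.

To pass to the depth, let $p=\lfloor CM\eta^2\rfloor+1$ and enlarge $M_0$ to at least $3(C+1)$, so that $p\le M/3$. Any partition into blocks of size at most $M-p$ gives a cut with at least $p$ atoms on both sides. If some block has at least $p$ atoms, we take that block. Otherwise we collect blocks until their total size first reaches $p$, at which point it is below $2p$. Mixtures of such products have just been excluded, which proves the second result.

**Property 2.** *For any nonclassical light with finite moments and any $\delta>0$, there are constants $C,M_0,\zeta_0$ such that, under (3), every group of $M\ge M_0$ atoms has depth at least $M-CM\eta^2$. In particular, for $N\ge M_0$ the whole ensemble has depth at least $N-C$. Every group with $M_0\le M<1/(C\eta^2)$ is genuinely entangled.*

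## VI. Stationary entangled ensembles

With $\gamma>0$, the excitation in (1) eventually disappears. To obtain a stationary state, we add the parametric term $\frac f2(a^{\dagger2}-a^2)$ to $\vartheta$, where $f>0$ now denotes the pump rate. This adds $fa^\dagger$ to $\mathcal L^\dagger a$ and leaves (9) valid. Let $\gamma,\kappa>0$, and put

$$\lambda=\min\{\gamma,\kappa\},\qquad r=\frac f\lambda,\qquad\mathcal C=\frac{4Ng^2}{\gamma\kappa},\qquad\xi=\frac\lambda{\gamma+\kappa}\,\frac{\mathcal C}{1+\mathcal C}.$$

We assume

$$0<r\le\frac1{100}\min\Big\{\xi,\ \frac{\lambda\sqrt N}g\Big\}.\tag{15}$$

In particular, $r\le1/100$.

Let $F_l=\langle\mathcal N^{(l)}\rangle$, where $n^{(l)}=n(n-1)\cdots(n-l+1)$. Losses contribute at most $-l\lambda F_l$ to $\dot F_l$. The pump contributes at most

$$f\,\big|\big\langle a^{\dagger2}\big[2l\,\mathcal N^{(l-1)}+l(l-1)\,\mathcal N^{(l-2)}\big]\big\rangle\big|.$$

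If $p_n$ is the distribution of $\mathcal N$, the sector $\mathcal N=n$ contributes at most $\sqrt{(n+1)(n+2)p_np_{n+2}}$ to $|\langle a^{\dagger2}\rangle|$. The Cauchy–Schwarz inequality then gives

$$\dot F_l\le-l\lambda F_l+2lf\sqrt{F_l(F_l+lF_{l-1})}+l(l-1)f\sqrt{F_lF_{l-2}} .$$

All moments thus stay bounded in the evolution from the vacuum. A limit point of the time averages is a permutation-invariant stationary state with finite moments. In any such state, $\Phi_l=\sqrt{F_l}$ obeys

$$(1-2r)\Phi_l\le r\big[2\sqrt l\,\Phi_{l-1}+(l-1)\Phi_{l-2}\big],\qquad\Phi_0=1 .$$

Therefore

$$\Phi_1\le2.1r,\qquad\Phi_2\le1.1r,\qquad\Phi_3\le8.2r^2.\tag{16}$$

We first bound the right-hand side of (5). Permutation invariance gives $\langle n_1\cdots n_l\rangle\le F_l/N^{(l)}$, and the trace of (9) gives $\langle P\rangle=\langle n_1n_2\rangle$.

Let $W=N^{(2)}\operatorname{tr}(\omega_-\mathcal N')$, where $\mathcal N'$ counts the excitations outside atoms 1 and 2. Multiplying (9) by $\mathcal N'$ and taking the trace yields

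$$(\gamma+\lambda)W\le\gamma F_3+2f\sqrt{W(W+F_2)}\le\gamma F_3+\lambda W+2f^2F_2/\lambda .$$

Hence $W\le F_3+2r^2F_2\le70r^4$. For $N\ge3$ we also have $\langle Pn_3\rangle\le W/N^{(3)}$. By (5), biseparability of any group would imply

$$N|\langle\sigma_1\sigma_2\rangle|\le F_1+\sqrt{3(W+F_3)}+2\Phi_1\Phi_2\le30r^2.\tag{17}$$

It remains to calculate the pair coherence. Define

$$x_0=\langle a^2\rangle,\qquad x_1=\sqrt{2N}\,\langle a\sigma_1\rangle,\qquad x_2=\sqrt{N^{(2)}}\,\langle\sigma_1\sigma_2\rangle,$$

and put $g_1=g\sqrt{2N}$, $g_2=g\sqrt{2(N-1)}$. The exact stationary equations are

$$\begin{pmatrix}\kappa&g_1&0\\-g_1&\frac{\kappa+\gamma}2&g_2\\0&-g_2&\gamma\end{pmatrix}\begin{pmatrix}x_0\\x_1\\x_2\end{pmatrix}=\begin{pmatrix}f\\0\\0\end{pmatrix}+e,\qquad e=\begin{pmatrix}2f\langle a^\dagger a\rangle\\\sqrt{2N}\,\big[f\langle a^\dagger\sigma_1\rangle-2g\langle a^2n_1\rangle\big]\\-4g\sqrt{N^{(2)}}\,\langle an_1\sigma_2\rangle\end{pmatrix}.$$

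The Cauchy–Schwarz inequality gives

$$|\langle a^\dagger\sigma_1\rangle|\le\frac{F_1}{\sqrt N},\qquad|\langle a^2n_1\rangle|\le\frac{\Phi_1\Phi_3}N,\qquad|\langle an_1\sigma_2\rangle|\le\frac{\Phi_1\Phi_3}{\sqrt{NN^{(2)}}}.$$

By (15) and (16),

$$\|e\|\le\sqrt6\,fF_1+\sqrt{24/N}\,g\,\Phi_1\Phi_3\le\lambda r^2 .$$

The Hermitian part of the matrix is at least $\lambda$, so its inverse has norm at most $1/\lambda$. Solving the system, we find

$$N|\langle\sigma_1\sigma_2\rangle|\ge|x_2|\ge\frac{fg_1g_2}{\kappa\gamma(\kappa+\gamma)/2+\kappa g_2^2+\gamma g_1^2}-r^2\ge\frac{r\xi}{\sqrt2}-r^2>69r^2 .$$

This contradicts (17) and proves the third result.

**Property 3.** *For any $N\ge2$ and $g,\gamma,\kappa>0$, let the pump satisfy (15). In every permutation-invariant stationary state with finite moments, each group of $M$ atoms, $2\le M\le N$, is genuinely $M$-particle entangled.*

No minimum cooperativity $\mathcal C$ is needed. At fixed $g,\gamma,\kappa$, the upper bound in (15) increases with $N$, so a single pump rate works for ensembles of all sizes. The entanglement is certified by the three-atom inequality (5).

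## VII. Conclusions

The pair entanglement found in [5] has been strengthened to genuine entanglement of every subset of a decaying ensemble. This holds for any Gaussian squeezed light under conditions (3), and in the stationary regime under the explicit condition (15). For general nonclassical light with finite moments, the depth differs from the number of atoms by a bounded amount.

The proofs assume equal couplings and purely radiative decay, and they do not cover dephasing. The constants in Properties 1 and 2 depend on the light and have not been evaluated. The results establish how many atoms are entangled, while the amount of entanglement may be small. Whether the constant $C$ in Property 2 can be removed for all nonclassical light remains open.
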